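\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\END}{\texttt{\$}}
\newcommand{\lo}{\mathit{lo}}
\newcommand{\hi}{\mathit{hi}}
\newcommand{\iparagraph}[1]{\paragraph{\normalfont\itshape #1}}

\title{Optimal Suffix Selection without a Tall Cache,\\ or without Knowing the Cache}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a string of $N$ symbols that can only be compared, and a rank $k$, \emph{suffix selection} asks for the suffix that comes $k$th in lexicographic order. Franceschini, Grossi and Muthukrishnan solved it with the optimal $\Theta(N/B)$ block transfers under two hypotheses: the algorithm knows the cache size $M$ and the block size $B$, and the cache is tall, $M=\Omega(B^{1+\epsilon})$. We show that either hypothesis can be dropped, but not both. We give a deterministic cache-aware algorithm that makes $O(N/B)$ transfers for every $M\ge 2B$, and a deterministic cache-oblivious algorithm that runs in $O(N)$ time and makes $O(N/B)$ transfers on every tall cache. We then prove that no deterministic cache-oblivious algorithm achieves $O(N/B)$ without a tall cache.
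\end{abstract}

\section{Introduction}

\paragraph{Background: Selecting Elements vs Selecting Suffixes}
The $k$th smallest of $N$ elements can be found in linear time \cite{BFPRT}. Franceschini and Muthukrishnan \cite{FM} proved the same for the $k$th smallest suffix of a string $S[1..N]$ over an ordered alphabet. Franceschini, Grossi and Muthukrishnan \cite{FGM09} then reached $O(N/B)$ block transfers with a cache-aware algorithm for tall caches. To our knowledge this is still the best result on block transfers. Later work has treated several ranks at once in internal memory \cite{FGM11}, reporting the suffixes in a lexicographic range in small space \cite{KKP}, and cache-oblivious multiple selection of ordinary elements \cite{BW}.

\paragraph{The Model}
A cache of $M$ words exchanges blocks of $B$ words with an unbounded memory, and we count these transfers \cite{AV}. A word holds an integer of $O(\log N)$ bits or one symbol. Symbols can be copied and compared, with outcome $<$, $=$ or $>$, and nothing else. A \emph{cache-aware} algorithm knows $M$ and $B$. A \emph{cache-oblivious} one knows neither, and is charged for its misses under optimal replacement \cite{FLPR}. The cache is \emph{tall} if $M=\Omega(B^{1+\epsilon})$ for a fixed $\epsilon>0$. We assume $N\ge B$. All algorithms are deterministic and all bounds are worst-case.

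\paragraph{Motivation}
Ordinary selection takes $O(N/B)$ transfers obliviously, with a cache of a few blocks. It is natural to ask for the same guarantee for suffixes. The obstacle is that suffixes share their symbols. Discarding half of the candidates need not let us discard any part of $S$, so each round of pruning may cost a full scan.

\paragraph{Our Contribution}
We prove three results.
\begin{enumerate}
\item A cache-aware algorithm makes $O(N/B)$ transfers for \emph{every} $M\ge 2B$ (Theorem~\ref{thm:aware}).
\item For each fixed $\epsilon>0$, a \emph{cache-oblivious} algorithm runs in $O(N)$ time and makes $O(N/B)$ transfers whenever $M=\Omega(B^{1+\epsilon})$ (Theorem~\ref{thm:oblivious}).
\item If $M=O(B)$ and $N\ge B^2$, every algorithm needs $\Omega(N\log\log^*B)$ comparisons or $\Omega((N/B)\log\log^*B)$ transfers (Theorem~\ref{thm:lower}). Hence no cache-oblivious algorithm makes $O(N/B)$ transfers without a tall-cache assumption (Corollary~\ref{cor:lower}).
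\end{enumerate}
Each of the first two results removes one hypothesis from the main theorem of \cite{FGM09}. Both are optimal, because the input must be read. The third shows that the two improvements cannot be combined, and separates suffix selection from ordinary selection. Brodal and Fagerberg \cite{BF} found the same dependence on tall caches for sorting. Our lower bound concerns deterministic algorithms in the model above, and we do not claim that the factor $\log\log^*B$ is tight.

\paragraph{Overview}
As in \cite{FGM09}, we first find a long prefix of the wanted suffix and then solve a sparse problem. We also take from that paper the use of periodicity to thin out candidates, and the choice of pivots from sorted groups, which goes back to \cite{MP}.

The cache-aware algorithm replaces each block of $S$ by a \emph{sketch} from which approximate quantiles of its suffixes can be decoded. The sketch is a forward-reading variant of the approximate counting index of Orlandi and Venturini \cite{OV}. Coarser sketches are smaller, so a halving search in the style of Frederickson and Johnson \cite{FJ} has geometrically bounded cost.

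The cache-oblivious algorithm rearranges $S$ so that approximately equal substrings are stored together, at many lengths simultaneously. The known prefix can then be extended by reading a small part of the rearranged string.

The lower bound shows that a short cache cannot afford such a rearrangement. Its adversary slightly lowers symbols that the algorithm has had no time to reach. It uses the potential function from the transposition bound of \cite{AV}. Chan \cite{Chan} proved a related $\log^*$ bound for ordinary selection, in the more restricted multipass streaming model.

\iparagraph{Map of the paper.}
Section~\ref{sec:reduce} gives the reduction shared by both algorithms. Sections~\ref{sec:aware} and~\ref{sec:oblivious} present the algorithms, and Section~\ref{sec:lower} proves the lower bound.

\section{From a Long Prefix to a Short String}\label{sec:reduce}

\paragraph{Notation and primitives}
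The last symbol of $S$ is a unique smallest endmarker \END, and we put $S[i]=\END$ for $i>N$. We write $s_i$ for the suffix at position $i\le N$, and $S[i..j)$ for $S[i..j-1]$. The $k$th smallest suffix is the \emph{target}. A prefix of the target that contains \END{} identifies it, and we stop whenever we find one. Logarithms are binary.

The following standard primitives are cache-oblivious and need only a constant number of blocks of cache.
\begin{itemize}
\item \emph{Scanning.} A computation that accesses memory through $O(1)$ pointers, which travel a total distance $V$, makes $O(V/B+1)$ transfers.
\item \emph{Selection.} On an array of equal-sized records occupying $V$ words, the algorithm of \cite{BFPRT} makes $O(V/B+1)$ transfers. This holds if two records can be compared by $O(1)$ scans, or inside the cache.
\item \emph{Matching.} Given $X$ with $|X|\le N$, the Z-algorithm \cite{Gus} finds, for every $i$, the length of the common prefix of $s_i$ and $X$ and the direction of the mismatch. Its pointers advance $O(N)$ steps in total and retreat no further than they have advanced, so it costs $O(1)$ scans. Run on $X$ itself, it gives the periods of $X$.
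\end{itemize}

\paragraph{The reduction}
We first make the known prefix aperiodic, and then cut $S$ at its occurrences.

\begin{lemma}\label{lem:aperiodic}
In $O(N)$ time and $O(N/B)$ transfers, a prefix $P$ of the target that does not contain \END{} can be extended to a prefix $P'$ whose occurrences are at least $|P'|/2$ positions apart.
\end{lemma}
\begin{proof}
Let $p$ be the smallest period of $P$, and let $X$ continue $P$ with period $p$ to length $N$. Match all suffixes against $X$. In lexicographic order, the suffixes smaller than $X$ come first, by increasing match length. The larger ones follow, by decreasing match length. One selection therefore gives the direction and the match length $\lambda\ge|P|$ of the target. A second selection, among the suffixes with this direction and length, gives the next symbol $c\ne X[\lambda+1]$ of the target. Put $P'=X[1..\lambda]\,c$.

Let $q$ be a period of $P'$. Then $q\ge p$, since otherwise $q$ would be a smaller period of $P$. If $p+q\le\lambda$, then
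\[
c=X[\lambda+1-q]=X[\lambda+1-q-p]=X[\lambda+1-p]=X[\lambda+1],
\]
which is false. So $2q\ge p+q\ge|P'|$. The distance between overlapping occurrences is a period, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:reduce}
Suppose that we know a prefix of the target of length $b$. In $O(N)$ time and $O(N/B)$ transfers, we can reduce the problem to suffix selection in a string $T$ of $O(N/b')$ metacharacters, each a string of $2b'$ symbols, for some $b'\ge b$.
\end{lemma}
\begin{proof}
Compute $P'$ by Lemma~\ref{lem:aperiodic}, let $b'=|P'|$, and match all suffixes against $P'$. The first \emph{cut} is the first occurrence of $P'$. The cut after $x$ is the next occurrence of $P'$ or $x+b'$, whichever comes first. We stop beyond position $N$. There are $O(N/b')$ cuts, and the target starts at one of them. The string $T$ lists the metacharacters $S[x..x+2b')$ for the cuts $x$, from left to right.

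Consider two distinct cuts $x,y$. If their metacharacters differ, these determine the order of $s_x$ and $s_y$. If they are equal, then neither contains \END, and the two following cuts are at the same distance from $x$ and $y$, because the metacharacter determines that distance. By induction, the suffixes of $T$ are ordered as the corresponding suffixes of $S$. Every occurrence of $P'$ is a cut. So the new rank is $k$ minus the number of positions that are not cuts and whose first $b'$ symbols are smaller than $P'$.
\end{proof}

\section{Optimal Suffix Selection with Two Blocks of Cache}\label{sec:aware}

It suffices to treat $M\ge cB$ for a large constant $c$. Indeed, suppose that only $M\ge2B$. If $B<c$, we run the linear-time algorithm of \cite{FM}. Otherwise we simulate a machine with blocks of $\lfloor B/c\rfloor$ words. One real block holds its cache and the other serves as a buffer, so a simulated transfer costs $O(1)$ real ones.

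Let $b$ be the power of two with $B/2<b\le B$, and let $n=\lceil N/b\rceil$. We want the first $b$ symbols of the target, that is, the $k$th smallest of the strings $S[i..i+b)$. We let $i$ range up to $nb$ and increase $k$ by $nb-N$, since the added strings are minimal. Split these strings into $n$ groups of $b$ consecutive positions, and denote group $j$ in sorted order by $x_{j,1}\le\dots\le x_{j,b}$. Put $x_{j,t}=+\infty$ for $t>b$.

\subsection{Sketching a block}

Group $j$ is determined by the $2b$ symbols $S[(j-1)b+1..(j+1)b]$. Follow them by infinitely many copies of a symbol $\bot<\END$. Let $u_1<\dots<u_{2b}$ be the suffixes that start at these $2b$ symbols, and let $u_0=\bot^\infty$. Define $F$ and $\Psi$ by
\[
u_t=F[t]\,u_{\Psi[t]}\qquad(1\le t\le 2b).
\]
Let $R[1]<\dots<R[b]$ be the ranks of the suffixes that start in the first half. Thus $x_{j,t}$ is the prefix of length $b$ of $u_{R[t]}$. All three arrays can be computed in cache.

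For a power of two $e\le b$, the \emph{$e$-sketch} keeps the entries of $F$, $\Psi$ and $R$ whose indices are multiples of $e$. It occupies $O(b/e)$ words. We \emph{decode} it from an integer $r$, with $-e<r\le2b$, as follows. If $r\le0$, output $\bot$ forever. Otherwise let $t=e\lceil r/e\rceil$, output $F[t]$, and continue from $\Psi[t]-(t-r)$. For a multiple $t$ of $e$, the \emph{proxy} $y_{j,t}$ consists of the first $b$ symbols decoded from $R[t]$. The next lemma says that the rounding errors do not accumulate.

\begin{lemma}\label{lem:sketch}
$x_{j,t}\le y_{j,t}\le x_{j,t+e}$.
\end{lemma}
\begin{proof}
For an infinite string $v$, let $\rho(v)$ count the $t\ge1$ with $u_t\le v$. Let $v_m(r)$ consist of the first $m$ symbols decoded from $r$, followed by $u_{\max(r',0)}$, where $r'$ is the integer reached at that point. We claim that
\[
r\le\rho(v_m(r))\le r+e-1 .
\]
This is clear if $m=0$ or $r\le0$. Otherwise $v_m(r)=cv$, where $t=e\lceil r/e\rceil$, $c=F[t]$ and $v=v_{m-1}(\Psi[t]+r-t)$. Deleting the first symbol maps the suffixes between $u_t=c\,u_{\Psi[t]}$ and $cv$ injectively to suffixes between $u_{\Psi[t]}$ and $v$. Hence $\rho(cv)-t$ lies between $0$ and $\rho(v)-\Psi[t]$. By induction, the latter number is in $[r-t,\,r-t+e-1]$. This interval contains $0$, so it contains $\rho(cv)-t$, which proves the claim.

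Therefore $u_r\le v_b(r)<u_{r+e}$, where $u_{r+e}=+\infty$ if $r+e>2b$. Take $r=R[t]$, note that $R[t]+e\le R[t+e]$ when $t+e\le b$, and truncate to $b$ symbols.
\end{proof}

\subsection{Narrowing the lists}

Break ties among strings and proxies by the pair $(j,t)$. The second inequality of Lemma~\ref{lem:sketch} then becomes strict. Let $z$ be the $k$th smallest of the $x_{j,t}$, and let $c_j$ count the strings of group $j$ that are at most $z$. Thus $\sum_jc_j=k$.

We perform rounds $e=b,b/2,\dots,1$. Before round $e$ we have multiples $\lo_j,\hi_j$ of $e$ such that
\begin{equation}\label{eq:inv}
\lo_j\le c_j\le\hi_j\quad\text{for all $j$},\qquad \sum_j(\hi_j-\lo_j)\le8ne .
\end{equation}
Initially $\lo_j=0$ and $\hi_j=b$. A round has three steps.

\emph{First.} Take the proxies $y_{j,t}$ with $\lo_j<t\le\hi_j$ and $e\mid t$. There are at most $8n$ of them. Represent each by $(j,t)$ and a copy of its $e$-sketch. Two such records can be decoded and compared in cache.

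\emph{Second.} Let $\kappa=\lfloor(k-\sum_j\lo_j)/e\rfloor$. By two selections and a scan, find for each $j$ the number $\alpha_j$ of its proxies among the $\max(0,\kappa-2n)$ smallest, and the number $\beta_j$ among the $\kappa$ smallest.

\emph{Third.} Set $\lo_j'=\lo_j+e\alpha_j$ and $\hi_j'=\min\{\hi_j,\ \lo_j+e(\beta_j+2)\}$.

\begin{lemma}\label{lem:round}
The new bounds satisfy $\lo'_j\le c_j\le\hi'_j$ and $\sum_j(\hi'_j-\lo'_j)\le4ne$.
\end{lemma}
\begin{proof}
Let $d_j$ count the proxies taken from group $j$ that are at most $z$. By Lemma~\ref{lem:sketch}, the proxies of a group increase with $t$, and
\[
\lo_j+ed_j\le c_j<\lo_j+e(d_j+2).
\]
Summing over $j$ gives $\kappa-2n\le\sum_jd_j\le\kappa$. The proxies that are at most $z$ are the $\sum_jd_j$ smallest ones, so $\alpha_j\le d_j\le\beta_j$. This proves the first claim. The second follows from $\sum_j(\beta_j-\alpha_j)\le2n$.
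\end{proof}

\begin{theorem}\label{thm:aware}
For every $M\ge2B$, suffix selection over an ordered alphabet can be solved deterministically with $O(N/B)$ block transfers.
\end{theorem}
\begin{proof}
One scan of $S$ produces the array of all $1$-sketches. The array of $2e$-sketches is obtained by scanning the array of $e$-sketches. Building the array for step $e$ and performing round $e$ both involve $O(nb/e)$ words, so they cost $O(n/e+1)$ transfers. The values $e\le n$ contribute $O(n)$ in total. The values $e>n$, if any, together involve $O(b)$ words and are handled in cache.

Lemma~\ref{lem:round} maintains \eqref{eq:inv} and leaves $\sum_j(\hi_j-\lo_j)\le4n$ after the last round. If $z$ belongs to group $j$, then $z=x_{j,c_j}$. So $z$ is among the at most $5n$ strings $x_{j,t}$ with $\max(1,\lo_j)\le t\le\hi_j$, and its rank there is $k-\sum_j\max(\lo_j-1,0)$. We write these strings out in one more scan and select $z$ with $O(n)$ transfers.

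Now apply Lemma~\ref{lem:reduce} to the prefix $z$. By \cite{FM}, suffix selection in $T$ takes $O(N/b')$ operations, including comparisons of metacharacters. Each operation costs $O(b'/B+1)=O(b'/B)$ transfers, for a total of $O(N/B)$.
\end{proof}

\section{Optimal Cache-Oblivious Suffix Selection}\label{sec:oblivious}

Our aim is to find a prefix of the target of length $N^{\Omega(1)}$, after which Lemma~\ref{lem:reduce} makes the problem small. Sections~\ref{sec:rank}--\ref{sec:fetch} build an index of $S$, and Section~\ref{sec:extend} uses it to extend the prefix.

\iparagraph{Conventions.}
Fix $0<\epsilon\le1$. All bounds below, read with $B=1$, count operations, and so they also bound the running time. We may therefore assume that $B$ exceeds any given constant. After halving $\epsilon$, we may then assume $M\ge cB^{1+\epsilon}$ for any given constant $c$. The algorithm uses $O(N)$ contiguous words, which fit in cache if $B\ge N^{1-\epsilon/2}$. So we assume $N/B\ge N^{\epsilon/2}$. Any $O(N^{\epsilon/2})$ operations are then \emph{negligible}, whatever memory they touch. Put $\delta=1/\lceil8/\epsilon\rceil$.

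A \emph{ladder} is a sequence of \emph{scales} $w_1<\dots<w_r\le N^\gamma$ with $w_{j+1}=w_j^{40}$, continued as far as possible. The first scale is a constant power of $2^{4/\delta}$. Several computations below take time polynomial in the largest scale, with absolute exponents. We choose the constant $\gamma>0$ so that together they are negligible. These include the additive constant in each scan or selection of Sections~\ref{sec:label}--\ref{sec:extend}.

Pad $S$ with copies of \END{} so that $w_r^{10}$ divides its length. At scale $w$, cut it into \emph{pieces} of $w$ symbols and into \emph{windows} of $w^9$ pieces. The \emph{cells} of scale $w_j$ are the windows of scale $w_{j-1}$, and have length $w_j^{1/4}$. The cells of scale $w_1$ are single symbols.

\subsection{Ranking the pieces inside their windows}\label{sec:rank}

\begin{lemma}\label{lem:sort}
Consider $m\le\lambda^{O(1)}$ consecutive records of $\Theta(\lambda)$ words. Each is a string of cells of $O(\sqrt\lambda)$ words, and two cells can be compared by scanning them. The records can be sorted with $O(m\lambda/B+1)$ transfers.
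\end{lemma}
\begin{proof}
Use $O(1)$ rounds of $D$-way merging, with $D=\lceil\lambda^\delta\rceil$. Keep pointers to the $D$ current heads in sorted order, together with the lengths of the common prefixes of neighbors. Insert a new head $x$ by walking along this list. Suppose that $x$ exceeds the current entry and shares $\ell$ cells with it. If the next entry shares more than $\ell$ cells with the current one, move on. If it shares fewer, insert $x$ here. Otherwise resume comparing $x$ with it after cell $\ell$. An insertion makes $O(D)$ jumps and $O(\lambda+D\sqrt\lambda)=O(\lambda)$ sequential accesses.

If $B\le\lambda/D$, this costs $O(\lambda/B)$ transfers per record. Otherwise $D=O(B^{2\delta})$, and the blocks of all the heads occupy $O(D^2B)=O(B^{1+\epsilon})$ words. They stay in cache, so a round loads each block $O(1)$ times.
\end{proof}

Applying Lemma~\ref{lem:sort} to every window would cost a scan for each scale. To avoid this, we read a piece only as far as it agrees with another piece. Where two pieces agree, we do the work of the lower scales only once.

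\iparagraph{The banded layout.}
Cut each piece of scale $w$ into \emph{segments} of lengths $\sqrt w,\sqrt w,2\sqrt w,4\sqrt w,\dots,w/2$. The $t$th \emph{band} of a window consists of the $t$th segments of its pieces. We store a window band after band, and store each cell recursively in the same way. Every symbol carries its position and an \emph{annotation} of $O(\log N)$ bits. All cells of one scale are permuted identically. So two cells can be compared by a parallel scan that looks for the mismatch of smallest position.

\iparagraph{Processing a window.}
The following recursive procedure is applied to each window of the top scale.

\emph{First.} For $t=1,2,\dots$, call a piece \emph{alive} in band $t$ if another piece of the window agrees with it on the first $t-1$ segments. Copy the $t$th segment of each live piece, preceded by the current rank of the piece. Sort these records by Lemma~\ref{lem:sort}, and refine the ranks. In each group of equal records, the segments other than the first are \emph{redundant}. After the last band, break ties by position.

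\emph{Second.} Process recursively, in storage order, the cells of all segments that are not redundant. This includes the segments of pieces that are no longer alive.

\emph{Third.} For each band, copy the live segments again and sort them as before. In one scan, give each redundant segment the annotations of the first segment of its group. Sort the segments back and write them in place.

\emph{Fourth.} Append the rank of each piece to the annotation of its first symbol.

\begin{lemma}\label{lem:rank}
With $O(N/B)$ transfers we can compute, for all scales, the rank of every piece within its window, listed in text order.
\end{lemma}
\begin{proof}
The annotations of a cell depend only on its contents, so the third step is correct.

Consider one call at scale $w$. Band $1$ has $w^{9.5}$ symbols. A piece alive in band $t+1$ belonged to a group of at least two equal records in band $t$. At least half of that group is redundant, and segment lengths at most double. So the live volume of band $t+1$ is at most four times the redundant volume of band $t$. Maintaining the ranks takes $O(\log w)$ binary mergesorts of $w^9$ short records. Apart from recursion, the work is therefore $O(w^{9.5}+V)$, where $V$ is the redundant volume of the call. No call is made inside a redundant segment, so the volumes $V$ of all calls sum to $O(N)$. The total work is $O(N+\sum_jN/\sqrt{w_j})=O(N)$.

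Let $w_i$ be the last scale with $\sqrt{w_i}<B$. At higher scales every segment has at least $B$ symbols, so these scales together cost $O(N/B)$ transfers. Calls at scale $w_i$ come in stretches of consecutive windows covering at least $B$ symbols, and they reuse one workspace. If $w_i^{10}\le B^{1+\epsilon}$, each such call runs in cache with all its descendants. Otherwise it traverses each band $O(1)$ times and makes the sorts above, while each recursive call involves $O(B)$ words and runs in cache. It then costs $O(w_i^{10}/B+\log^2w_i)=O(w_i^{10}/B)$, since $\log w_i<2\log B$. In both cases scale $w_i$ and the scales below it cost $O(N/B)$ in total.

We build the layout by reading $S$ from left to right and writing each symbol to its place. Windows of scale $w_i$ again come in stretches of at least $B$ symbols. Inside such a window, $O(\log B)$ bands are filled from left to right by cells shorter than a block, and their current blocks fit in cache. So building the layout, or undoing it, costs $O(N/B)$. Finally, we separate the ranks by scale with successive scans of geometrically shrinking lists.
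\end{proof}

\subsection{Finding pivots and labeling the pieces}\label{sec:label}

For each scale $w$ we choose some pieces as \emph{pivots}. A \emph{gap} is an open lexicographic interval between consecutive pivots, or before the first, or after the last. Each piece receives a \emph{label}, which is a pivot equal to it, or a gap containing it, or the value \emph{unknown}.

\begin{lemma}\label{lem:label}
With $O(N/B)$ transfers we can choose, for every scale $w$, fewer than $w^4$ pivots and label all pieces. Each label that is not a pivot is carried by pieces of total length $O(N/w^4)$.
\end{lemma}
\begin{proof}
Divide the sorted order of each window into $w^8$ \emph{packets} of $w$ pieces. The first and last piece of each packet are \emph{samples}. The samples of scale $w$ have total length $O(N/w)$. Using the ranks, we copy the samples of all scales in one scan of $S$. We then separate them by scans that remove the lowest remaining scale each time. These costs form a geometric sum.

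At scale $w$, make the median sample a pivot, and recurse on the strictly smaller and on the strictly larger samples, to depth $4\log w$. This labels all samples, and each gap holds at most a fraction $w^{-4}$ of them. If the two samples of a packet have the same label, give it to the whole packet. Otherwise label the packet unknown. Along the sorted order of a window the label of the samples changes fewer than $2w^4$ times, so at most a fraction $2w^{-4}$ of the packets are unknown. This proves the length bounds.

The labels are returned to text order by pairwise merging of the sample classes and by binary mergesorts inside the windows. Scale $w$ thus costs $O(\log w)$ scans of $O(N/w)$ words, and the sum over the scales is $O(N/B)$.
\end{proof}

We will also look up $O(N/w)$ keys of $O(\log w)$ bits in tables of size $w^{O(1)}$. This takes $O(\log w)$ scans: sort the keys one bit at a time, scan the table, and undo the sort.

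\subsection{Fetching pieces by label}\label{sec:fetch}

The \emph{key} of a position is $(a_1,\dots,a_r)$, where $a_j<w_j^5$ encodes the label of its piece at scale $w_j$. We compute keys from the top scale downward, and keep $(a_j,\dots,a_r)$ for every piece of scale $w_j$. Write each $a_j$ with $5/\delta$ digits in base $w_j^\delta$. We \emph{distribute} a list of positions in $5/\delta$ passes. Pass $t$ is a stable counting sort on the tuple of the $t$th digits of $a_1,\dots,a_r$, packed in $O(1)$ words. Afterwards the positions with a given key form a contiguous \emph{bucket}, in text order.

\begin{lemma}\label{lem:distribute}
Take $V$ positions in text order, and set the first $j\ge0$ coordinates of their keys to zero. Distributing them, or undoing the distribution, costs $O(V/B+N/(Bw_j))$ transfers, where $w_0=1$.
\end{lemma}
\begin{proof}
Let $i>j$ be the first index with $w_i\ge B^4$. The coordinates below $i$ produce at most $(B^4)^{2\delta}\le B^\epsilon$ digit tuples in a pass. Thus, while $(a_i,\dots,a_r)$ is constant, the counters and output blocks in use fit in cache. If there is no such $i$, this holds throughout and we are done.

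Call a \emph{stretch} the set of positions that lie in one piece of scale $w_i$ and agree on all digits already sorted. By stability, a stretch is contiguous. A pass costs $O(V/B+1)$, plus $O(1)$ for each pair consisting of a stretch and a digit tuple occurring in it. The number of such pairs is
\[
O\Big(\frac N{w_i}\prod_{l<i}w_l^5\Big)=O\Big(\frac N{\sqrt{w_i}}\Big)=O\Big(\frac N{Bw_j}\Big),
\]
because $w_i^{1/4}\ge B$ and $w_i^{1/4}\ge w_j$. If we save the sequence of digit tuples, a pass is undone with the same accesses in reverse.
\end{proof}

We distribute all positions of $S$ together with their symbols, and record the boundaries of the at most $w_r^6$ buckets. This costs $O(N/B)$ and completes the \emph{index} for the ladder.

\begin{lemma}\label{lem:fetch}
Given a scale $w$ and a set of labels, the pieces carrying those labels can be listed in text order with $O\big((V+N/w)(\log w)/B\big)$ transfers, where $V$ is their total length.
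\end{lemma}
\begin{proof}
Let $w=w_j$. From the labels, list the $V$ wanted positions in text order. Set the first $j$ coordinates of their keys to zero and distribute them. Call the resulting order $\prec$.

There are at most $w^6$ values of $(a_1,\dots,a_j)$ in which $a_j$ is a wanted label. For each of them, concatenate its buckets from the index, in storage order. Each resulting list is sorted by $\prec$. Merging these lists pairwise, in $O(\log w)$ scans, gives the wanted symbols in the order $\prec$. Attach them to the distributed positions and undo the distribution, using Lemma~\ref{lem:distribute}.
\end{proof}

\subsection{Extending the prefix}\label{sec:extend}

For a ladder we build two indexes, one for $S$ and one for $S$ preceded by $\sum_jw_j/2$ copies of \END. Modulo a scale $w$, this shift lies between $w/2$ and $3w/4$. So the piece boundaries of the two indexes cut the text into \emph{slots} with lengths between $w/4$ and $3w/4$. The piece \emph{of} a slot is the one that starts where the slot starts. Put $h=w/4$, and pad $S$ far enough that all these pieces exist.

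Suppose that we know a prefix $P$ of the target with $|P|\ge2w$, and the rank $\kappa$ of the target among the suffixes that start with $P$. A \emph{candidate} is a position $x$ that immediately follows an occurrence of $P$. By the periodicity lemma \cite{FW}, the occurrences of $P$ that start in an interval of length $|P|/2$ form an arithmetic progression. We therefore store the candidates as one progression per slot, in $O(N/w)$ words.

Let $y_x=S[x..x+h)$, and let $y^*$ be the $\kappa$th smallest of these strings. Then $Py^*$ is a prefix of the target. Let $U_a$ denote the last $a$ symbols of $P$. If a candidate $x$ has offset $a$ in its slot, then the piece of that slot starts with $U_ay_x$.

\begin{lemma}\label{lem:probe}
For a string $X$ of length $h$, we can count the candidates with $y_x<X$ and find those with $y_x=X$, using $O(N(\log w)/(wB))$ transfers.
\end{lemma}
\begin{proof}
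For a fixed offset $a$, the outcome is that of comparing the first $a+h$ symbols of the piece with $U_aX$. It is a monotone three-valued function of the piece. Call a gap \emph{critical} if it is unbounded, or if its two bounding pivots give different outcomes for some $a$. There are $O(w)$ critical gaps in each index.

Fetch the pieces labeled by a critical gap or unknown. They have total length $O(N/w^3)$. Write out $y_x$ for all candidates in their slots, which takes $O(N/w^2)$ symbols, and compare these strings with $X$. For every other slot, the answer depends only on its index, its label and its progression of offsets. We tabulate these answers in time $w^{O(1)}$ and look them up.
\end{proof}

\begin{lemma}\label{lem:step}
We can extend $P$ by $h$ symbols, and update $\kappa$ and the candidates, with $O(N(\log^2w)/(wB))$ transfers.
\end{lemma}
\begin{proof}
Let $\mathcal X$ be the sorted set of all substrings of length $h$ of the pivots of scale $w$ in both indexes. It has size $w^{O(1)}$. A binary search with Lemma~\ref{lem:probe} either finds $y^*\in\mathcal X$, or finds consecutive $X^-,X^+$ in $\mathcal X\cup\{\pm\infty\}$ with $X^-<y^*<X^+$.

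In the second case, fix an index and an offset $a$. No pivot starts with $U_ay$ for a string $y$ of length $h$ with $X^-<y<X^+$. Hence all pieces that do start in this way lie in a single gap, which we can compute from the pivots. Fetch the pieces labeled by these $O(w)$ gaps or unknown, and write out all $y_x$ strictly between $X^-$ and $X^+$. The search has counted the candidates with $y_x\le X^-$, so one selection on $O(N/w^2)$ symbols yields $y^*$.

Finally, apply Lemma~\ref{lem:probe} to $y^*$. This gives the new rank and the surviving candidates. One scan shifts their progressions by $h$ and regroups them by slot.
\end{proof}

\begin{theorem}\label{thm:oblivious}
For every fixed $\epsilon>0$, there is a deterministic cache-oblivious algorithm for suffix selection over an ordered alphabet that runs in $O(N)$ time, and makes $O(N/B)$ block transfers whenever $M=\Omega(B^{1+\epsilon})$.
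\end{theorem}
\begin{proof}
Build the indexes for the ladders that start at $2^{4s/\delta}$, for $s=2,\dots,79$. There are constantly many, so this costs $O(N/B)$. In the union of these ladders, the scale after $w$ is at most $w^{3/2}$. The largest scale $w_{\max}$ is $N^{\Omega(1)}$.

The smallest scale $w_{\min}$ is a constant. Find the first $2w_{\min}$ symbols of the target one at a time, each by a scan and a selection. Then, while $|P|<2w_{\max}$, apply Lemma~\ref{lem:step} with the largest scale $w\le|P|/2$. When the scale changes, regroup the progressions by one scan. Scale $w$ is used $O(\sqrt w)$ times. The scales are distinct powers of two, so the total cost is
\[
O\Big(\frac NB\sum_w\frac{\log^2w}{\sqrt w}\Big)=O(N/B).
\]

We now apply Lemma~\ref{lem:reduce} and obtain $T$ with $b'=N^{\Omega(1)}$. Sort its metacharacters by Lemma~\ref{lem:sort} and replace them by their ranks. Sort the suffixes of the resulting integer string by prefix doubling \cite{MM}, using binary mergesort. This takes $O(\log^2N)$ scans of $O(N/b')$ words, and gives the target.
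\end{proof}

\section{A Lower Bound for Short Caches}\label{sec:lower}

Here an algorithm may be any deterministic procedure whose actions depend only on $N,k,M,B$ and the outcomes of its earlier comparisons. It pays nothing for remembering or computing. It can compare or copy symbols only while they are in cache. To avoid rounding, we let $B$ divide $N$ and treat the endmarker as an additional symbol.

Let $M\le\mu B$ for an integer constant $\mu$, and let $N\ge B^2$. Suppose that the algorithm always makes at most $CN$ comparisons and $CN/B$ transfers, for an integer $C\ge1$. Put
\[
K=2^{1000C},\qquad \eta=2^{-3\mu C-4},\qquad q=\lfloor\eta N/B\rfloor,\qquad r=2C/\eta+1 .
\]
We shall force $r$ stages of $q$ transfers each. This is a contradiction when $B$ is large, since then $rq>CN/B$.

A \emph{word} is now a string over $\{1,\dots,K\}$, and its \emph{weight} is $p(Y)=K^{-|Y|}$. All words that we use have length at most some $L$, which depends only on $C$ and $\mu$ and is bounded at the end. We assume that $B\ge K^{cL}$ for a large constant $c$, and that $B\ge100r$.

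\subsection{The hard strings}

A string of $B$ letters is \emph{balanced} if every word $Y$ of length at most $L$ occurs in it between $0.99p(Y)B$ and $1.01p(Y)B$ times. By Chebyshev's inequality, at least half of all strings of $B$ letters are balanced. Let $Z$ be a concatenation of $N/B$ balanced blocks. Including occurrences that cross block boundaries, each such $Y$ occurs at most $2p(Y)N$ times in $Z$.

A \emph{variant} of $Z$ is obtained by \emph{lowering} some symbols by $1/2$ and appending the endmarker. A \emph{tie} is a comparison between copies of two distinct positions $i,j$ with $Z[i]=Z[j]$. Both positions are \emph{tied} from then on. Lowering positions that are still untied at some moment changes no comparison up to that moment, and hence does not change the run up to that moment.

\begin{lemma}\label{lem:ties}
We can choose $Z$ so that, for every $k$ and every variant, at most $N/100$ positions ever become tied.
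\end{lemma}
\begin{proof}
Suppose that $Z$ fails for some $k$ and some variant. Record $k$, the outcome of each comparison, and whether it is a tie. This record determines which positions were compared, and hence the graph of ties. That graph has at most $N-N/200$ components, and $Z$ is constant on each. So at most $(N+1)6^{CN+1}K^{N-N/200}$ strings fail. This is less than $2^{-N/B}K^N$, which is a lower bound on the number of choices for $Z$.
\end{proof}

Fix such a $Z$. The adversary marks at most $1\%$ of the input blocks as \emph{spoiled}, and lowers symbols only in those blocks. At a given moment, a \emph{lever} of a word $P$ is an untied position at which an occurrence of $P$ ends, where this occurrence is followed by a letter other than $1$, all inside one unspoiled block. A \emph{container} is the cache or a block of memory. We call $P$ \emph{scattered} if, for any $q+1$ containers, at least $p(P)N/2$ levers of $P$ have no copy in them.

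\begin{lemma}\label{lem:scatter}
At any moment, and for any nonempty word $A$, some word $P$ with prefix $A$ and length at most $\ell=10|A|K^{|A|}$ is scattered.
\end{lemma}
\begin{proof}
Let $\mathcal Y$ be the set of words of length at most $\ell$ in which $A$ occurs as a prefix and nowhere else. None of them is a suffix of another, so their sets of levers are disjoint. The sum $\sum_{Y\in\mathcal Y}p(Y)$ is the probability that a random word of length $\ell$ contains $A$. It lies between $1-e^{-10}$ and $1$. By balance and Lemma~\ref{lem:ties}, the words of $\mathcal Y$ together have at least
\[
\big(0.99^2(1-1/K)(1-e^{-10})-0.01\big)N\ge0.9N
\]
levers.

Suppose that no $Y\in\mathcal Y$ is scattered. For each $Y$, choose $q+1$ containers that hold copies of all but at most $p(Y)N/2$ of its levers. For each lever so covered, choose one such copy and trace it back to the input. We are now following $V\ge0.4N$ items, each of which is in exactly one container at any time. Let $n_{H,Y}$ count the items of $Y$ in container $H$, and put
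\[
\Phi=\sum_{H,Y}n_{H,Y}\log\frac{n_{H,Y}}{p(Y)B}.
\]
Initially $\Phi\le V$, by balance. At the present moment the items of each $Y$ occupy at most $q+1$ containers. The log-sum inequality gives
\[
\Phi\ge V\log\frac V{(q+1)B}\ge V\log\frac{0.2}\eta .
\]
Splitting a count never increases $\sum n\log n$, and uniting counts $n$ and $n'$ increases it by at most $n+n'$. A transfer splits the items of its source and unites one part with those of its destination, which then holds at most $M$ items. So a transfer raises $\Phi$ by at most $M$. It follows that $0.4N\log(0.1/\eta)\le\mu CN$, which contradicts the choice of $\eta$.
\end{proof}

\subsection{The adversary}

For a variant $S$ and a word $Y$, let $R_S(Y)$ count the suffixes whose first $|Y|$ symbols are at most $Y$. We say that $S$ is \emph{aimed at} $Y$ if
\[
0\le k-R_S(Y)<|Y| .
\]
Let $g$ be the least positive integer with $K^g\ge1200r$. At the start of each stage, the adversary has a scattered word $P$, and the current variant $S$ is aimed at $A=P1^g$. For the first stage, take $S=Z$ and apply Lemma~\ref{lem:scatter} to the word $1$ before the run begins. Then set $k=R_Z(A)$.

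In a stage, let the algorithm run on $S$ for $q$ more transfers, or until it halts. It can compare only symbols that, at the start of the stage, had a copy in the cache or in one of the at most $q$ blocks it reads. So at least $p(P)N/2$ levers of $P$ remain untied. Spoil the $\lfloor N/(100rB)\rfloor$ input blocks that contain the most of them, and let $\Lambda$ be the set of these levers in those blocks. Then
\[
|\Lambda|\ge\frac{p(P)N}{400r}\ge3p(A)N .
\]
Over $r$ stages, at most $1\%$ of the blocks are spoiled.

\begin{lemma}\label{lem:aim}
For every word $A'$ with prefix $A$ and length at most $L$, lowering a suitable subset of $\Lambda$ gives a variant aimed at $A'$.
\end{lemma}
\begin{proof}
The word $A$ occurs at most $2p(A)N$ times in $S$. Hence
\[
k\ge R_S(A)\ge R_S(A')\ge R_S(A)-2p(A)N>k-3p(A)N .
\]
Lower the positions of $\Lambda$ one at a time. No suffix increases, so $R(A')$ never decreases, and each step raises it by at most $|A'|$. The suffix belonging to a lever initially starts with $P$ followed by a letter larger than $1$, so it is larger than $A'$. In the end it is smaller than $P$. Thus $R(A')$ rises by at least $|\Lambda|$ and ends above $k$. The last variant in this sequence with $R(A')\le k$ is aimed at $A'$.
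\end{proof}

\begin{theorem}\label{thm:lower}
Fix $\mu$, and let $M\le\mu B$, $N\ge B^2$ and $B\mid N$. If a deterministic suffix selection algorithm makes at most $CN$ comparisons and $CN/B$ block transfers in the worst case, then $C=\Omega(\log\log^*B)$ as $B\to\infty$.
\end{theorem}
\begin{proof}
We first show that the algorithm has not halted by the end of a stage. For $c\in\{1,2\}$, Lemma~\ref{lem:aim} gives a variant aimed at $Ac1$. The unspoiled blocks contain an occurrence of $Ac1$ and more than $|Ac1|$ occurrences of $Ac2$. So the target of this variant starts with $Ac$. The two variants therefore have different answers, yet the run so far is the same on both.

To prepare the next stage, apply Lemma~\ref{lem:scatter} to $A$ at the present moment, with the newly spoiled blocks excluded. It gives a scattered word $P'$ with prefix $A$. By Lemma~\ref{lem:aim}, switch to a variant aimed at $P'1^g$. Only untied positions in spoiled blocks are lowered. So the run so far is unchanged, and $P'$ is still scattered.

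We can thus force all $r$ stages, which is a contradiction. A stage increases the word length from $a$ to at most $10aK^a+g+2$. Hence $L$, and all that we required of $B$, are bounded by a tower of twos of height $O(r)=2^{O(\mu C)}$. The algorithm can exist only if $\log^*B\le2^{O(\mu C)}$.
\end{proof}

\begin{corollary}\label{cor:lower}
For no constant $\mu$ does a deterministic cache-oblivious algorithm solve suffix selection with $O(N/B)$ block transfers for all $B$ and all $M\ge\mu B$.
\end{corollary}
\begin{proof}
The comparisons of such an algorithm do not depend on $M$ or $B$. As in \cite{BF}, consider $B=1$ and $M=\mu$. The algorithm then makes $O(N)$ transfers, and can compare only $O(1)$ distinct pairs between two transfers. After repeated comparisons are omitted, it makes $O(N)$ comparisons.

Now let $B$ be large, $N=B^2$ and $M=\mu B$. Least-recently-used replacement with a cache of size $2M$ loses only a constant factor against optimal replacement with a cache of size $M$ \cite{ST,FLPR}, and it does not depend on the future of the run. We obtain an algorithm to which Theorem~\ref{thm:lower} applies with $C=O(1)$, a contradiction.
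\end{proof}

\end{document}
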